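\documentclass[10pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}[theorem]{Observation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of the propagation theorem]{Propagation of curved folding: A short proof for finitely many creases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Alese states that a proper fold along a plane curve propagates to any finite number of rescaled copies of the curve, provided they are close enough to one another. We give a short, self-contained proof. The ridges are constructed as smooth functions of the spacings between the foldlines, including the degenerate value zero, at which they all coincide with the first ridge. Each new crease then takes one application of the implicit function theorem in the plane. No recursion formulae for curvature and torsion are needed, and no estimates on their derivatives. The argument allows unequal spacings, and it also shows that the folded surface is embedded whenever the first ridge is.
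\end{abstract}

\maketitle

\section{Introduction}

A paper annulus, creased along concentric circles and folded alternately up and down, twists into a saddle. The model goes back at least to the Bauhaus in the 1920s \cite{wingler}, and curved creases have since become a tool of design and architecture \cite{kilian}. Whether such a shape exists mathematically, as a piecewise smooth isometric image of a flat sheet, cannot be decided by folding real paper.

The geometry of a single crease is classical \cite{huffman}, \cite{duncan}, \cite{more}: a plane curve can be folded onto any space curve of the same length and of larger curvature. With several creases there is no further freedom, because the first fold determines all the others, and the surface may become singular before it reaches the next crease. Demaine, Demaine, Hart, Price and Tachi \cite{nonexistence} conjectured that concentric circles, and more generally concentric smooth convex curves, can nevertheless be folded. Dias and Santangelo \cite{dias} derived recursions between consecutive circular creases and gave evidence that narrow spacing prevents singularities. Alese \cite[Theorem 6.1]{alese} proved that every smooth proper fold propagates to any finite number of sufficiently close rescaled copies of its foldline.

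Alese's proof, the only one we know of, first computes how normal curvature, relative torsion and arc-length change from one ridge to the next \cite[\S 5]{alese}. It then runs an induction that carries estimates on the derivatives of all orders of these quantities and of the ruling angles \cite[\S 6]{alese}. The purpose of this paper is to prove the theorem without either step. We treat the spacings as variables and allow them to be zero or negative. At spacing zero the crease pattern collapses, but the construction of the next ridge remains regular and returns the ridge we started from. The induction therefore has to carry only one fact: \emph{the $j$-th ridge depends smoothly on the spacings and equals the first ridge when they vanish.} The remaining requirements are open conditions that hold at spacing zero.

Several ingredients come from earlier work. Lemma \ref{one} is the theorem of Fuchs and Tabachnikov \cite{more}, which we reprove in terms of the differential of the isometry, as in the approach of Liu and James \cite{liu}. Carrying a single curve parameter from ridge to ridge along the rulings is done in \cite{dias}. That close foldlines give almost the same pair of developables is the guiding remark of Alese's proof \cite[Observation 5.6]{alese}. Our contribution is to replace this approximation by smoothness at spacing zero. As in \cite{alese}, we construct folded states and do not discuss folding motions.

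The paper is organized as follows. In \S \ref{curves} we fix the notation, and in \S \ref{local} we fold along one curve. In \S \ref{next} we pass from one foldline to the next, and in \S \ref{several} we iterate this step to obtain the theorem. The proof uses nothing beyond the Frenet equations and the implicit function theorem. In \S \ref{annulus}, which is not needed for the theorem, we rule out self-intersections.

\section{Plane and space curves} \label{curves}

Smooth means $C^\infty$. Curves are defined on $I$, which is either a compact interval $[a,b]$ or, for closed curves, a circle $\R/\ell\mathbb{Z}$. A prime denotes the derivative with respect to $s\in I$, which need not be arc-length.

A \emph{proper pair} $(x,y)$ consists of smooth regular curves $x\colon I\to\R^2$, the \emph{foldline}, and $y\colon I\to\R^3$, the \emph{ridge}, such that
$$
|x'|=|y'| \qquad\text{and}\qquad 0<k_g<k,
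$$
where $k_g$ and $k$ are the curvatures of $x$ and $y$. These are the conditions under which a fold along $x$ onto $y$ is called proper in \cite[\S 3]{alese}. We write $\{\bar T,\bar N\}$ and $\{T,N,B\}$ for the two Frenet frames.

Throughout the paper we fix a proper pair $(\bar\gamma,\gamma)$ and a point $p\in\R^2$ such that $\bar\gamma-p$ is nowhere parallel to $\bar\gamma'$. If $I=[a,b]$, we prolong $\bar\gamma$ smoothly a little beyond its endpoints; the added pieces will be discarded at the end. The rescaled copies of $\bar\gamma$ are the curves $t=\mathrm{const}$ of the map
$$
X(\sigma,t)=p+(1+t)\bigl(\bar\gamma(\sigma)-p\bigr).
$$
By the assumption on $p$, this map is a local diffeomorphism along $I\times\{0\}$. As $\bar\gamma$ is a foldline, we take it to be simple, so that $X$ is a diffeomorphism on a neighbourhood of $I\times\{0\}$. (For a curve that is not simple, everything below holds on the $(\sigma,t)$-strip with the flat metric pulled back by $X$.)

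A statement holds for \emph{small} parameters if it holds on a neighbourhood of the origin that does not depend on $s$. Since $I$ is compact, a strict inequality between continuous functions that holds for all $s$ at the origin holds for small parameters. For the same reason, the implicit function theorem takes the following form. Let $G(s,\lambda,w)\in\R^2$ be smooth for $s\in I$ and small $(\lambda,w)\in\R^m\times\R^2$. Suppose that $G(s,0,0)=0$ and that $\partial_wG(s,0,0)$ is invertible for all $s$. Then there is $\eta>0$ such that, for small $\lambda$, the equation $G=0$ has exactly one solution with $|w|<\eta$. This solution is smooth in $(s,\lambda)$ and vanishes at $\lambda=0$.

\section{Folding along one foldline} \label{local}

We describe a developable through a given ridge by its differential along the foldline.

\begin{lemma}[cf.\ \cite{more}, \cite{liu}] \label{one}
Let $(x,y)$ be a proper pair. Exactly two smooth families of linear isometries $L(s)\colon\R^2\to\R^3$ satisfy
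\begin{equation} \label{frame}
y'=Lx', \qquad L^\top L'=0,
\end{equation}
and they are distinguished by the sign $S$ of $\langle L\bar N,B\rangle\neq0$. For each of them the kernel of $L'$ is spanned by a smooth vector field $r$ transversal to $x$, and in the variables $(s,v)$
\begin{equation} \label{iso}
d(y+vLr)=L\,d(x+vr).
\end{equation}
If the pair depends smoothly on parameters, then so do the fields $L$ and $r$ of a given sign.
\end{lemma}

\begin{proof}
Conditions \eqref{frame} are invariant under reparametrization, so we may write them with the arc-length derivative, denoted by a dot. The first says that $L\bar T=T$. Thus $L$ is determined by $u=L\bar N$, a unit vector orthogonal to $T$, and
$$
\dot L\bar T=\dot T-L\dot{\bar T}=kN-k_gu .
$$
Since $L^\top L$ is the identity, $L^\top\dot L$ is a skew-symmetric $2\times2$ matrix. It therefore vanishes if and only if $\langle\dot L\bar T,u\rangle=0$, that is, $\langle u,N\rangle=k_g/k$. This leaves the two solutions
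\begin{equation} \label{u}
u=\frac{k_gN\pm\sqrt{k^2-k_g^2}\,B}{k}.
\end{equation}
For either of them, $\dot L$ takes its values in the line orthogonal to the image of $L$, and $|\dot L\bar T|^2=k^2-k_g^2>0$. Hence its kernel is spanned by
\begin{equation} \label{r}
r=\bar N-\frac{\langle\dot L\bar N,\dot L\bar T\rangle}{k^2-k_g^2}\,\bar T .
\end{equation}
Identity \eqref{iso} follows from $y'=Lx'$ and $(Lr)'=Lr'$. The last claim is read off \eqref{u} and \eqref{r}.
\end{proof}

We call the correspondence
$$
f\colon\ x+vr\ \longmapsto\ y+vLr
$$
the \emph{developable of sign $S$} of the pair. Its \emph{rulings} are the lines $s=\mathrm{const}$, and its \emph{regression curve} consists of the singular points of $(s,v)\mapsto x+vr$. Wherever this last map is a diffeomorphism, for instance for small $|v|$, identity \eqref{iso} says that $df=L$, so $f$ is an isometric immersion.

A \emph{proper fold} along $x$ onto $y$ uses one of the two developables on one side of $x$ and the other on the opposite side. By \eqref{u} their tangent planes differ at every point of the ridge. These are the folds of \cite[Lemma 3.1]{alese}: in terms of the normal curvature $k_n$ and the relative torsion $\tau_r$ used there, \eqref{r} reads $r=\bar N-(\tau_r/k_n)\bar T$.

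\section{Propagation across one strip} \label{next}

Consider a proper fold along $x$, and let $f$ be its developable on the side of a second foldline $\tilde x$. Following \cite[\S 5]{alese}, we say that the fold \emph{propagates} to $\tilde x$ if the following hold.
\begin{itemize}
\item[(P1)] Segments of the rulings of $f$ join the two foldlines bijectively, are transversal to both, and fill the strip between them without meeting each other or the regression curve.
\item[(P2)] The pair $(\tilde x,f\circ\tilde x)$ is proper, and $f$ is one of its two developables.
\end{itemize}
The other developable, placed on the far side of $\tilde x$, then completes a proper fold along $\tilde x$, which may in turn propagate to a third foldline.

A \emph{perturbation} is a pair of curves $(x,y)$ that depends smoothly on $s\in I$ and on a parameter $c$ in a neighbourhood of $0\in\R^m$, and satisfies
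$$
|x'|=|y'|, \qquad (x,y)=(\bar\gamma,\gamma)\ \text{ at } c=0 .
$$
We allow $m=0$. For small $c$ a perturbation is a proper pair, since regularity and $0<k_g<k$ hold at $c=0$. Lemma \ref{one} then gives fields $L$ and $r$ of either sign, smooth in $(s,c)$. The next lemma says that sliding a perturbation along its rulings produces another perturbation.

\begin{lemma} \label{step}
Let $(x,y)$ be a perturbation with parameter $c$, and let $f$ be its developable of sign $S$, with fields $L$ and $r$. For small $(c,t)$ the equation
\begin{equation} \label{hit}
x+vr=X(s+\delta,t)
\end{equation}
has a unique small solution $(v,\delta)$, which is smooth in $(s,c,t)$ and vanishes at $(c,t)=0$. Put
$$
\tilde x=x+vr,\qquad \tilde y=y+vLr .
$$
Then, for small $(c,t)$:
\begin{itemize}
\item[(i)] $(\tilde x,\tilde y)$ is a perturbation with parameter $(c,t)$;
\item[(ii)] its developable of sign $S$ is again $f$;
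\item[(iii)] for fixed $c$, the map $(s,t)\mapsto\tilde x$ is a diffeomorphism onto its image.
\end{itemize}
\end{lemma}

\begin{proof}
At $(c,t)=0$ equation \eqref{hit} is solved by $v=\delta=0$. There the derivatives of $x+vr-X(s+\delta,t)$ with respect to $v$ and $\delta$ are $r$ and $-\bar\gamma'$, which are linearly independent. So the implicit function theorem applies.

(i) By \eqref{iso} we have $\tilde y'=L\tilde x'$, hence $|\tilde y'|=|\tilde x'|$. At $(c,t)=0$ we have $v=0$, hence $(\tilde x,\tilde y)=(\bar\gamma,\gamma)$.

(ii) Since $\tilde y'=L\tilde x'$ and $L^\top L'=0$, the same $L$ solves \eqref{frame} for the new pair. Its sign for that pair is $S$ at $(c,t)=0$, and therefore for small $(c,t)$. The kernel of $L'$ is still spanned by $r$, and the correspondence $\tilde x+wr\mapsto\tilde y+wLr$ is $f$.

(iii) At $(c,t)=0$ we have $\delta'=0$, so $1+\delta'>0$ for small $(c,t)$. Thus $s\mapsto s+\delta$ is a diffeomorphism onto an interval, or of the circle onto itself. It follows that $(s,t)\mapsto(s+\delta,t)$ is a diffeomorphism onto its image, and $\tilde x$ is its composition with $X$.
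\end{proof}

\section{Propagation to finitely many foldlines} \label{several}

We can now prove the theorem, with arbitrary spacings.

\begin{theorem} \label{main}
Let a smooth foldline $\bar\gamma$ of nonzero curvature be properly folded onto a smooth ridge $\gamma$, and let $p\in\R^2$ be such that $\bar\gamma-p$ is nowhere parallel to $\bar\gamma'$. For every $n$ there are $\varepsilon,K>0$ such that, whenever $0=t_1<t_2<\dots<t_n<\varepsilon$, the fold propagates successively to the foldlines
$$
\bar\gamma_j=p+(1+t_j)(\bar\gamma-p),\qquad j=2,\dots,n.
$$
If the curves are closed, no restriction of their domains is needed. If $I=[a,b]$, it suffices to remove a parameter interval of length at most $Kt_n$ from either end of each foldline.
\end{theorem}

Theorem 6.1 of \cite{alese} is the case $t_j=(j-1)c$. Its threshold can be taken to be $\bar c=\varepsilon/n$, and its trimming functions satisfy $\rho_j(c)=O(c)$.

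\begin{proof}
Let $S_1$ be the sign of the developable that the given fold uses on the side $t>0$, and let $S_j=(-1)^{j-1}S_1$. Start from $(x_1,y_1)=(\bar\gamma,\gamma)$. Obtain $(x_{j+1},y_{j+1})$ from $(x_j,y_j)$ by Lemma \ref{step} with the sign $S_j$, calling the new parameter $t_{j+1}$. By (i) this can be repeated indefinitely. Thus $(x_j,y_j)$ is a perturbation with parameter $(t_2,\dots,t_j)$, and
$$
x_j=X(s+\delta_j,t_j),
$$
where $\delta_1=0$ and each $\delta_j$ is smooth and vanishes when the parameters do. Choose $\varepsilon$ so that, when all $|t_i|\leq\varepsilon$, the first $n$ pairs are proper, the conclusions of the first $n-1$ applications of the lemma hold, and each $(0,\delta_j)$ with $j<n$ lies in the uniqueness range of the next application.

Now fix $0=t_1<\dots<t_n<\varepsilon$, and let $f_j$ be the developable of sign $S_j$ of $(x_j,y_j)$. For $j<n$, let the last parameter $t$ of $x_{j+1}$ run over $[t_j,t_{j+1}]$. At $t=t_j$ equation \eqref{hit} is solved by $(v,\delta)=(0,\delta_j)$, so $x_{j+1}=x_j$ there by uniqueness. As $t$ increases, the point $x_{j+1}$ therefore moves along a ruling of $f_j$ from $\bar\gamma_j$ to $\bar\gamma_{j+1}$. By (iii), $(s,t)$ are coordinates on the strip swept out. Their coordinate lines are the rulings and the rescaled copies of $\bar\gamma$. The regression curve is avoided, because this chart factors through $(s,v)\mapsto x_j+vr$. This proves (P1).

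Condition (P2) follows from (ii), since $f_j\circ x_{j+1}=y_{j+1}$. The developable $f_{j+1}$ has the opposite sign, so it is the one that completes the proper fold along $\bar\gamma_{j+1}$. Hence the fold propagates to all $n$ foldlines.

For closed curves, $s\mapsto s+\delta_j$ maps the circle onto itself and we are done. Let $I=[a,b]$. The $\delta_j$ are smooth and vanish at the origin, so there is $K$ such that $|\delta_j|\leq Kt_n/2$ on all the strips. Keep only the rulings with $a+Kt_n/2\leq s\leq b-Kt_n/2$. They stay in the region $a\leq\sigma\leq b$, so they do not meet the prolonged part of the pattern, and on every foldline they cover the interval $[a+Kt_n,\,b-Kt_n]$.
\end{proof}

\begin{obs}
The proof uses only that $X$ is smooth, restricts to $\bar\gamma$ at $t=0$, and is a local diffeomorphism along $I\times\{0\}$. It therefore applies to parallel curves of $\bar\gamma$ as well. Replacing $t$ by $-t$ gives the rescaled copies on the side of $p$.
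\end{obs}

\section{The embedded annulus} \label{annulus}

Propagation produces a continuous map that is an isometric immersion on each strip, but its definition does not forbid the strips to cross in space. Smoothness at spacing zero also settles this point.

\begin{prop} \label{embedded}
If $\gamma$ is injective, then $\varepsilon$ in Theorem \ref{main} can be chosen so that the folded surface between the first and the last ridge has no self-intersections.
\end{prop}

\begin{proof}
Parametrize $\gamma$ by arc-length. For $t\in[t_j,t_{j+1}]$, let $Y(s,t)$ be $y_{j+1}$ with its last parameter set equal to $t$. This is a continuous, piecewise smooth parametrization of the folded surface by $I\times[0,t_n]$, and $\partial_tY=(\partial_tv)Lr$ on each strip.

Differentiate \eqref{hit} in $t$ at $(c,t)=0$ and take the scalar product with $\bar N$. By \eqref{r} this gives $\partial_tv=\langle\bar\gamma-p,\bar N\rangle\neq0$. By \eqref{u} and \eqref{r}, $\langle Lr,N\rangle=k_g/k$ for both signs. Hence, as $t_n\to0$, the derivative $\partial_tY$ stays bounded and, uniformly on all strips,
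$$
Y\to\gamma,\qquad \partial_sY\to T,\qquad \langle\partial_tY,N\rangle\to\frac{k_g}{k}\,\langle\bar\gamma-p,\bar N\rangle\neq0,
$$
where the frames and curvatures are those of $(\bar\gamma,\gamma)$.

Suppose that, along a sequence of patterns with $t_n\to0$, there are points $q_1\neq q_2$ with $Y(q_1)=Y(q_2)$. Since $\gamma$ is injective, after passing to a subsequence both converge to the same point $(s_0,0)$. Integrating along the short segment from $q_1$ to $q_2$ gives
$$
0=\Delta s\,U+\Delta t\,V,\qquad (\Delta s,\Delta t)\neq0,
$$
where $U$ and $V$ are the averages of $\partial_sY$ and $\partial_tY$ on the segment (on a crease, take either one-sided value). But $U\to T(s_0)$, while $V$ is bounded and $\langle V,N(s_0)\rangle$ has a nonzero limit. So $U$ and $V$ are eventually linearly independent, a contradiction.
\end{proof}

\begin{obs}
As in \cite[Lemma 4.1]{alese}, take a smooth simple closed curve of length $\ell>2\pi$ on the unit sphere and shrink it by the factor $2\pi/\ell$. The result has length $2\pi$ and curvature at least $\ell/2\pi>1$, so it forms a proper pair with the unit circle. Apply Theorem \ref{main} and Proposition \ref{embedded} to $n+2$ concentric circles, the first and the last serving as the boundary. It follows that, for every $n$, every sufficiently thin annulus can be folded without self-intersections along any $n$ concentric circles in its interior.
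\end{obs}

\section{Future work}

As in \cite{alese}, the width $\varepsilon$ depends on $n$. Each application of Lemma \ref{step} involves three derivatives of the previous ridge, and our argument gives no bound that is uniform in the number of steps. It therefore does not decide the conjecture of \cite{nonexistence} for an annulus of prescribed width with arbitrarily many creases. By \cite[Proposition 7.1]{alese}, control of a fixed number of derivatives of the first ridge should not be expected to suffice for that problem.

\end{document}
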